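\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Perfectly quiet planting for random regular NAE-3SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random $d$-regular NAE-3SAT is unsatisfiable for $d\ge 8$, while spectral and SDP methods refute it only for $d>13.5$. In the range between, how closely can satisfiable instances imitate random ones?

We show that for $d\le 12$ the imitation can be perfect up to linear order. On almost every $d$-regular constraint graph of size $n$, there is a distribution on negation patterns that is \emph{exactly} $\Omega(n)$-wise uniform and \emph{always} gives a satisfiable instance. For $d\ge14$, even $O(\log n)$-wise uniformity is impossible. Thus the least degree of a polynomial certificate of unsatisfiability drops from $\Omega(n)$ at $d=12$ to $O(\log n)$ at $d=14$, and the quantum query complexity of refutation drops from $\Omega(n)$ to $O(\sqrt n\log n)$. For Max-2XOR, the same construction attains a $1-O(1/d)$ fraction of the SDP's advantage over $1/2$.
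\end{abstract}

\section{Introduction}

Bounded independence explains much of what is known about refuting random constraint satisfaction problems (CSPs). When the predicate supports a pairwise-uniform distribution, Sum of Squares needs linear degree at every constant density~\cite{KMOW17}. When it does not, spectral methods succeed at low density~\cite{AOW15}, and the criterion says nothing about where they begin to succeed.

NAE-3SAT is a basic example of the second kind. Deshpande, Montanari, O'Donnell, Schramm, and Sen~\cite{DMOSS19} observed that its random $d$-regular instances are unsatisfiable with high probability (whp) for $d\ge8$. They proved that the basic semidefinite program (SDP) refutes these instances exactly when $d>13.5$. Their motivating question was whether such a gap is a defect of one algorithm or a feature of the problem.

The usual way to argue for a feature is \emph{quiet planting}: one finds a distribution on satisfiable instances whose low-degree statistics are close to those of a random instance. In this paper we ask for the statistics to be \emph{equal}. Fix the constraint graph, and regard ``the instance is satisfiable'' as one large predicate of the negation pattern. For $d\ge8$ this predicate accepts an exponentially small fraction of its inputs. Does it support a $k$-wise uniform distribution, and for how large a $k$? Although a single NAE constraint does not even support $k=2$, we find that the instance as a whole supports $k=\Omega(n)$, almost up to the SDP threshold.

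\subsection{Our results}

We use the model of~\cite{DMOSS19}. The constraint graph $H$ is a random lift of $K_{d,3}$: each vertex is replaced by the same number of copies, and each edge by an independent uniform perfect matching. Vertices of degree $d$ are variables and vertices of degree $3$ are constraints. We write $n$ for the total number of vertices. A \emph{signing} $\xi\in\{\pm1\}^{E(H)}$ specifies an instance, in which constraint $a$ asks that the values $\xi_{av}x_v$, $v\sim a$, not all be equal. A random instance has uniform $\xi$. A distribution on signings is \emph{$k$-wise uniform} if any $k$ or fewer signs are independent and uniform.

\begin{theorem}\label{thm:main}
Let $3\le d\le12$. There is $\delta>0$ such that whp $H$ has a $\delta n$-wise uniform distribution on signings that is supported on satisfiable instances.
\end{theorem}

For comparison, here is the spectral refutation of~\cite{DMOSS19} in polynomial form.

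\begin{theorem}\label{thm:converse}
Let $d\ge14$. Whp over $H$, there is a nonnegative polynomial in $\xi$ of degree $k=O(\log n)$ that is at least $1$ on every satisfiable instance and has mean $o(1)$. In particular, under any $k$-wise uniform distribution the instance is unsatisfiable whp.
\end{theorem}

Because Theorem~\ref{thm:main} has no error term, it gives lower bounds with no assumption on variance, coefficient size, or symmetry. The polynomial or algorithm below may depend on $H$ in an arbitrary way.

\begin{corollary}\label{cor:main}
Let $8\le d\le12$. Whp over $H$:
\begin{enumerate}[label=(\roman*)]
\item Every polynomial in $\xi$ of degree at most $\delta n$ that is at least $1$ on all satisfiable instances has mean at least $1$.
\item Suppose a quantum algorithm makes at most $\delta n/2$ queries to $\xi$, and says ``unsatisfiable'' with probability at most $\eta$ on each satisfiable instance. Then it says so with probability at most $\eta$ on a random instance.
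\end{enumerate}
For $d\ge14$, on the other hand, $O(\sqrt n\log n)$ quantum queries suffice to refute a random instance, with bounded error on every satisfiable instance.
\end{corollary}

Part (i) follows by taking expectations under the distribution of Theorem~\ref{thm:main}. It covers every trace-moment certificate of total degree at most $\delta n$, for matrices of any size. Part (ii) follows in the same way, since the acceptance probability of a $T$-query algorithm is a polynomial of degree at most $2T$~\cite{BBC01}. The quantum algorithm is given in Section~\ref{sec:upper}.

Our proofs use only a deterministic sparsity property of $H$, so they also apply to the configuration model. They leave the single case $d=13$ undecided. They also do not show hardness for general polynomial-time algorithms.

\section{Methodology, a generalization, and related work}

\subsection{2XOR-SAT and the SDP value}

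A not-all-equal constraint on two literals is a 2XOR constraint. For random lifts of $K_{d,2}$, the SDP value of a random instance is $\frac12+\frac{\sqrt{d-1}}d+o(1)$~\cite{DMOSS19}. A union bound shows that the true optimum is at most $\frac12+\frac{0.84}{\sqrt d}$. Bounded independence nearly attains the larger number.

\begin{theorem}\label{thm:xor}
Let $d\ge4$, let $H$ be a random lift of $K_{d,2}$, and fix
\[
\omega<\omega_d:=\frac12+\frac{\sqrt{d-1}}{d}\Bigl(1-\frac{d}{2(d-2)^2}\Bigr).
\]
Whp there is an $\Omega(n)$-wise uniform distribution on signings that is supported on instances of optimum at least $\omega$. If instead $\omega>\frac12+\frac{\sqrt{d-1}}d$, the conclusion of Theorem~\ref{thm:converse} holds with ``of optimum at least $\omega$'' in place of ``satisfiable''.
\end{theorem}

\subsection{Methodology and related work}

After symmetrizing, the only parities of $\xi$ that can be biased are those on unions of cycles of $H$. Let $b$ be the branching number of $H$ from one constraint to the next. We remove the biases in three steps.

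\begin{enumerate}
\item We plant a solution in which each variable is the odd one out in almost exactly a third of its constraints. A cycle through $\ell$ constraints then has bias about $\theta^\ell$, with $\theta<b^{-1/2}$.
\item We resample a small fraction of the constraints, using the signs of a correlated Gaussian vector. The correlations are chosen to cancel the bias carried by long paths. They form a valid covariance matrix because $b\theta^2<1$. After this step the bias is about $\gamma^\ell$, where $\gamma>0$ is \emph{any} constant we choose.
\item The biases are now absolutely summable, so a bounded reweighting removes them.
\end{enumerate}

The second step is the main new idea. The first adapts the \emph{equitable} planting of Bandeira, Banks, Kunisky, Moore, and Wein~\cite{BBKMW21}, which Kunisky and Yu~\cite{KY24} extended to lifts of Ramanujan graphs. Those works plant the graph itself. Our graph is fixed, so we use a Gibbs measure with log-concave degree constraints, whose correlation decay is in the spirit of Salez~\cite{Sal13}. The third step is a multiplicative variant of a correction due to Alon, Goldreich, and Mansour~\cite{AGM03}; being multiplicative, it preserves the support. We also need a trace bound for signed non-backtracking matrices, as in~\cite{Bor20,DMOSS19,MOP20}, but for dependent signs and walks of linear length.

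Earlier evidence for hardness up to the spectral bound in constant-degree regular graphs includes lower bounds for degree-$4$ Sum of Squares~\cite{MRX20} and for the local statistics SDP~\cite{BBKMW21,KY24}. Yu~\cite{Yu26} recently ruled out symmetric polynomial threshold tests, of degree a small multiple of $\log n$, for detecting noisy lifts of Ramanujan graphs. Refutation by low-degree polynomials was formalized by Kothari, Vempala, Wein, and Xu~\cite{KVWX23}, and Corollary~\ref{cor:main}(i) excludes both their strong and their weak separation. See~\cite{HKK26} for a discussion of what approximate moment matching is known to imply.

\section{Preliminaries on graphs, signings, and sparsity}

\subsection{States and planted signings}

Throughout, $c\in\{2,3\}$, $d\ge3$, and $b=(c-1)(d-1)$. The graph $H$ is simple and bipartite on $n$ vertices, with constraints of degree $c$ and variables of degree $d$. We take $n$ large in terms of all constants. We identify a subgraph $S$ with its edge set, write $\xi^S=\prod_{e\in S}\xi_e$, and call $S$ \emph{even} if all its degrees are even. An even $S$ contains $|S|/2$ constraints.

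A \emph{state} $\sigma_a$ of a constraint $a$ \emph{marks} some of its edges and gives each of them a value $y_e$.
\begin{itemize}
\item If $c=3$, exactly one edge is marked. It has value $-1$, and the others have value $+1$.
\item If $c=2$, either both edges are marked, with values $(+1,+1)$, or neither is, with values $(+1,-1)$ in a fixed order.
\end{itemize}
When a path passes through $a$ along edges $e,e'$, we write $s(\sigma_a)=y_ey_{e'}$. Given random states, draw independent uniform signs $x_z$ for all vertices $z$. The \emph{planted signing} is $\xi_{av}=x_ax_vy_{av}$.

\begin{fact}\label{fact:plant}
The assignment $(x_v)$ satisfies every constraint if $c=3$, and every unmarked constraint if $c=2$. Moreover $\E[\xi^S]=\E[y^S]$ if $S$ is even, and $\E[\xi^S]=0$ otherwise.
\end{fact}

\subsection{Sparse graphs}

\begin{definition}
$H$ is \emph{$C$-sparse} if every set of $v$ vertices, $1\le v<n$, spans at most $v+Cv/\log(n/v)$ edges.
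\end{definition}

\begin{lemma}
For some $C=C(c,d)$, a random lift of $K_{d,c}$ is $C$-sparse whp.
\end{lemma}
\begin{proof}
Any $j$ specified edges leaving constraints all land in a given set of $v$ vertices with probability at most $((c+d)v/n)^j$. A set of $v$ vertices spans at most $cv$ edges. So the probability that some such set spans $v+k$ edges is at most
\[
\tbinom nv\,2^{cv}(c+d)^{cv}(v/n)^{v+k}\le A^v(v/n)^k,\qquad A=e\,2^c(c+d)^c .
\]
Let $C=2\log(eA)$, and let $k$ be the least integer exceeding $Cv/\log(n/v)$. The bound is then at most $e^{-v}\sqrt{v/n}$, and the sum over $v$ is $o(1)$.
\end{proof}

The same proof works for the configuration model conditioned on being simple. From now on $H$ is any $C$-sparse graph, and $g=(\log n)/(4C)$. We use two consequences of sparsity.

\begin{enumerate}[label=(S\arabic*)]
\item For each $\eta>0$ there is $\delta>0$ such that any $v\le\delta n$ vertices span at most $(1+\eta)v$ edges.
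\item There is a set $X$ of $o(n)$ edges, at mutual distances greater than $g$, such that $H-X$ has girth greater than $g$.
\end{enumerate}

To see (S2), note that no subgraph on at most $3g$ vertices has more edges than vertices. Hence the cycles of length at most $g$ are more than $g$ apart, and every component has more than $g$ vertices. Let $X$ contain one edge from each of these cycles; then $|X|=O(n/g)$. A constraint incident to $X$ is called \emph{exceptional}.

\subsection{Runs and tubes}

Small even subgraphs consist mostly of long isolated paths. Fix an integer $R\ge8$ and an even $S\subseteq H-X$. Call a vertex $z$ of $S$ \emph{clean} if the ball $B(z,R)$ in $H$ induces a tree, contains no exceptional constraint, and meets $S$ in a single path whose vertices all have degree $2$ in $S$.

\begin{lemma}\label{lem:runs}
For every $R$ and $\eta>0$ there is $\delta>0$ such that each nonempty even $S\subseteq H-X$ with $|S|\le\delta n$ contains a family of paths, called \emph{runs}, with these properties:
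\begin{enumerate}[label=(\alph*)]
\item Each run begins and ends at a constraint, and contains at least $R$ constraints.
\item If every run is extended by $R$ vertices along $S$ at both ends, the results are vertex-disjoint paths of clean vertices.
\item There are at most $\eta|S|$ runs, and at most $\eta|S|$ constraints of $S$ lie outside them.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{shortcut} is a path of length between $1$ and $R$ that joins two vertices of $S$ and shares no edge or other vertex with $S$. If $z$ is not clean, then $B(z,R)$ contains an exceptional constraint, a vertex of $S$-degree at least $4$, or a shortcut.

Take a maximal family of vertex-disjoint shortcuts, say $k$ of them. Let $k'$ be the number of vertices of $S$-degree at least $4$. Adding the family to $S$ gives a graph on at most $(R+1)|S|$ vertices, whose edges outnumber its vertices by at least $k+k'$. By (S1), $k+k'\le\eta'|S|$, where $\eta'\to0$ as $\delta\to0$. Every shortcut meets a member of the family.

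An exceptional constraint within distance $R$ of $S$ has at least $\lfloor g/3\rfloor$ vertices of $S$ within distance $g/2$. These vertex sets are disjoint, so there are $O(|S|/g)$ such constraints. Since balls of radius $2R$ have bounded size, at most $O_{R,d}(\eta'+1/g)|S|$ vertices are not clean.

The clean vertices therefore form $O_{R,d}(\eta'+1/g)|S|$ paths and cycles of $S$. Cut each cycle open. Trim $R$ or $R+1$ vertices from each end of each path so that it ends at constraints, and discard it if fewer than $R$ constraints remain.
\end{proof}

The \emph{side tree} of a vertex $z$ on a run consists of the paths from $z$ of length at most $R/4$ whose first edge is not in $S$. The \emph{tube} of a run is the set of constraints on the run or in its side trees. Even if the side trees are extended by one step, they meet $S$ only at their roots and are pairwise disjoint. Otherwise some $B(z,R)$ would contain a walk between two vertices of $S$ that avoids the edges of $S$, contradicting cleanness. So each tube, together with its neighboring variables, forms a tree, and these trees are vertex-disjoint.

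\section{A nearly equitable planted model}

\subsection{The Gibbs measure}

Let $p=1/3$ if $c=3$, and let $p\in(0,1/2)$ if $c=2$. For $J>0$, let $\pi(k)\propto\binom dk e^{-Jk^2}t^k$ be the distribution on $\{0,\dots,d\}$ in which $t>0$ is chosen to make the mean $dp$. Define
\[
\varrho=1-\frac{\operatorname{Var}(\pi)}{dp(1-p)}<1,\qquad \tau=\sqrt{\frac p{1-p}},\qquad w(k)=\frac{\pi(k)}{\binom dk\tau^k}.
\]
We have $\pi(k)^2\ge e^{2J}\pi(k-1)\pi(k+1)$, so $\pi$ concentrates on $\{\lfloor dp\rfloor,\lceil dp\rceil\}$ as $J\to\infty$. Let $\mu$ be the distribution on states given by
\[
\mu(\sigma)\propto\prod_{\text{variables }v}w(\text{number of marked edges at }v).
\]

On a tree, the influence of a subtree on the edge above it is a \emph{message}: the ratio of the subtree's total weight with that edge marked to its total weight with that edge unmarked. A variable receiving $t_1,\dots,t_{d-1}$ sends
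\[
\Phi(t)=\frac{\sum_kw(k+1)e_k(t)}{\sum_kw(k)e_k(t)},
\]
where $e_k$ is the elementary symmetric polynomial. A constraint passes on its input if $c=2$, and sends $1/(t_1+t_2)$ if $c=3$. Both rules fix the constant message $\tau$. For $\Phi$, this is because the weights $w(k)\tau^k$ on the $d$ edges of a variable mark each edge with odds $p/(1-p)=\tau^2$.

\begin{lemma}\label{lem:decay}
Fix arbitrary states below a complete subtree of depth $r$. The message at its top tends to $\tau$ as $r\to\infty$, uniformly in the fixed states.
\end{lemma}
\begin{proof}
We use logarithmic coordinates and the sup norm, in which the constraint rule is $1$-Lipschitz. All messages from variables lie between the extreme values of $w(k+1)/w(k)$. By compactness, it suffices to show that $\sum_i|\partial\log\Phi/\partial\log t_i|<1$ everywhere.

For $j=0,1$, let $\Pr_j$ give each set $I\subseteq[d-1]$ probability proportional to $w(|I|+j)\prod_{i\in I}t_i$. The $i$th derivative is $\Pr_1[i\in I]-\Pr_0[i\in I]$. Newton's inequalities say that $e_{k-1}/e_k$ increases with $k$. Hence $\Pr_j[i\in I\mid |I|=k]$, which does not depend on $j$, increases with $k$. Since $w(k+1)/w(k)$ decreases, every derivative is nonpositive. Their absolute values therefore sum to $\E_0|I|-\E_1|I|$.

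Under $\Pr_1$, the number $|I|+1$ has weights $w(k)e_{k-1}$. Under $\Pr_0$, the number $|I|$ has weights $w(k)e_k$. The ratio of these weights increases from $0$ to $\infty$, so $\E_1|I|+1>\E_0|I|$.
\end{proof}

\subsection{The chain along a path}

Consider a path through $\ell$ constraints, including an entering edge and a leaving edge. Record each state $\sigma_i$ relative to the path. For $c=3$, this records whether the marked edge is the entering, the leaving, or the third edge. The \emph{ideal chain} is the law of $(\sigma_1,\dots,\sigma_\ell)$ when every message into the path equals $\tau$. We write $\E_*$ for its expectation. It is a stationary Markov chain with positive transition probabilities, symmetric under reversal. Each edge is marked with probability $p$, and the marks on the two path edges at a variable have correlation $-\varrho/(d-1)$.

Use the orthonormal basis $1,\ (m-p)/\sqrt{p(1-p)}$ for functions of a mark $m\in\{0,1\}$. If $f$ is a function of the first mark and $f'$ of the last, then
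\[
\E_*\Bigl[f f'\prod_i s(\sigma_i)\Bigr]=\langle f,(QD)^{\ell-1}Qf'\rangle,\qquad D=\operatorname{diag}\Bigl(1,-\frac{\varrho}{d-1}\Bigr),
\]
where
\[
Q=\begin{pmatrix}-1/3&-\sqrt2/3\\-\sqrt2/3&5/6\end{pmatrix}\ \ (c=3),\qquad
Q=\begin{pmatrix}2p-1&2\sqrt{p(1-p)}\\2\sqrt{p(1-p)}&1-2p\end{pmatrix}\ \ (c=2).
\]

\begin{lemma}\label{lem:stable}
Suppose that $c=3$ and $d\le12$, or that $c=2$, $d\ge4$, and $1-p<\omega_d$. For large $J$, the spectral radius of $QD$ is less than $b^{-1/2}$.
\end{lemma}
\begin{proof}
In both cases $\det(QD)=\varrho/b$, with $\varrho<1$. By the Schur--Cohn criterion for a real quadratic, it suffices to check that
\begin{equation}\label{eq:stable}
\sqrt b\,|\tr(QD)|<1+\varrho
\end{equation}
holds in the limit $J\to\infty$.

For $c=3$ we have $|\tr(QD)|=\frac13+\frac{5\varrho}{6(d-1)}$. If $3\mid d$, then $\varrho\to1$ and \eqref{eq:stable} becomes $(2d+3)^2<72(d-1)$. This says exactly that $1.5<d<13.5$. Otherwise $\varrho\to1-1/d$, and \eqref{eq:stable} becomes $(d-1)(2d+5)^2<18(2d-1)^2$:
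\[
\begin{array}{c|cccccc}
d&4&5&7&8&10&11\\\hline
\text{left side}&507&900&2166&3087&5625&7290\\
\text{right side}&882&1458&3042&4050&6498&7938
\end{array}
\]

For $c=2$, the hypothesis gives $4p(1-p)>(d-2)^2/d^2$. The limiting variance is at most $1/4$, so in the limit $1-\varrho<d/(d-2)^2$. Therefore
\[
\sqrt b\,|\tr(QD)|=\sqrt b\,(1-2p)\Bigl(1+\frac\varrho b\Bigr)\le\frac{d(1-2p)}{\sqrt b}<2-\frac d{(d-2)^2}<1+\varrho.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:13}
At $d=13$ the two sides in the table would be $11532$ and $11250$. This is the only place where the proof of Theorem~\ref{thm:main} needs $d\le12$.
\end{remark}

Until Section~\ref{sec:upper}, we fix parameters for which the conclusion of Lemma~\ref{lem:stable} holds.

\subsection{Biases of small even subgraphs}

The next definition lets us transfer cancellation from the ideal chain to $\mu$.

\begin{definition}
A function $F(\sigma_1,\dots,\sigma_\ell)$ is \emph{$(K,\theta)$-damped} if $|\E_*[F\mid\sigma_I]|\le K^{|I|+1}\theta^\ell$ for every $I\subseteq[\ell]$ and every value of $\sigma_I$.
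\end{definition}

\begin{lemma}\label{lem:tube}
Let $K\ge1$ and $0<\theta<\theta'<1$. For all large $R$ there is $\eta>0$ for which the runs of Lemma~\ref{lem:runs} have the following property. Let $\psi$ depend only on the states outside the tubes, with $|\psi|\le1$. For each run $\Gamma$, let $F_\Gamma$ depend on the states on $\Gamma$ and the states outside the tubes, and be $(K,\theta)$-damped for each value of the latter. Then
\[
\Bigl|\E_\mu\Bigl[\psi\prod_\Gamma F_\Gamma\Bigr]\Bigr|\le(\theta')^{|S|/2}.
\]
\end{lemma}
\begin{proof}
Condition on the states outside the tubes, so that the tubes become independent. Consider a run with $\ell$ constraints, and sum out its side trees. By Lemma~\ref{lem:decay}, the density of its states with respect to the ideal chain is proportional to
\[
\varphi_0(\sigma_1)\,\varphi_\ell(\sigma_\ell)\prod_{i=1}^{\ell-1}\varphi_i(\sigma_i,\sigma_{i+1}).
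\]
Here $|\varphi_i-1|\le\eta_R$ for $0<i<\ell$, with $\eta_R\to0$ as $R\to\infty$. The two end factors lie in $[1/K_0,K_0]$, with $K_0$ independent of $R$.

Expand $\prod_{0<i<\ell}(1+(\varphi_i-1))$. A term with $j$ factors $\varphi_i-1$ involves at most $2j+2$ states, counting the ends. Its contribution to the unnormalized expectation of $F_\Gamma$ is thus at most $K_0^2\eta_R^jK^{2j+3}\theta^\ell$ in absolute value. The normalizing constant is at least $K_0^{-2}(1-\eta_R)^\ell$. So the conditional expectation of $F_\Gamma$ has absolute value at most
\[
K_0^4K^3\Bigl(\theta\,\frac{1+K^2\eta_R}{1-\eta_R}\Bigr)^\ell .
\]
For large $R$, the base of this exponential is less than $\theta'$. Multiply over the runs and apply Lemma~\ref{lem:runs}(c) with $\eta$ small.
\end{proof}

\begin{corollary}\label{cor:base}
There is $\delta_0>0$ such that $|\E_\mu[y^S]|\le b^{-|S|/4}$ for all even $S\subseteq H-X$ with $|S|\le\delta_0n$.
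\end{corollary}
\begin{proof}
Choose $\theta$ strictly between the spectral radius of $QD$ and $b^{-1/2}$. Conditioning on $\sigma_I$ splits the ideal chain into at most $|I|+1$ independent gaps. A gap of length $m$ contributes $O(\theta^m)$ to the expectation of $\prod_is(\sigma_i)$. So this product is $(K,\theta)$-damped for some constant $K$. Apply Lemma~\ref{lem:tube} with $\theta'=b^{-1/2}$, letting $\psi$ be the product of $s$ over the constraints of $S$ outside the runs.
\end{proof}

\section{Cancelling the remaining bias}

This section uses the following trace bound, which is proved in Appendix~\ref{app:trace}.

\begin{theorem}\label{thm:trace}
For each $\lambda\in(0,1)$ there is $A=A(\lambda,d)$ with the following property. Let $1\le L\le M$ be constants, and let $y$ be any random signing that satisfies the conclusion of Corollary~\ref{cor:base}. Let $W$ be a symmetric block matrix with blocks
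\[
W[z,z']=\sum_Py^P\,W_P .
\]
The sum is over paths $P$ in $H-X$ from $z$ to $z'$ with $L\le|P|\le M$, and the $W_P$ are fixed matrices of size at most $3\times3$ with $\|W_P\|\le(\lambda^3b^{-1/4})^{|P|}$. Then for some $\delta=\delta(M,\delta_0,C)>0$,
\[
\E\tr W^{2q}\le n^2(A\lambda^L)^{2q}\qquad\text{for all }1\le q\le\delta n .
\]
\end{theorem}

The cancellation comes from a variant of the Weierstrass elementary factors.

\begin{lemma}\label{lem:poly}
For every $\gamma>0$ and $L\ge1$, there are $M>L$ and reals $\alpha_{L+1},\dots,\alpha_M$ with $|\alpha_j|\le ej$ such that
\[
\Bigl(1-z-\sum_{L<j\le M}\alpha_jz^j\Bigr)^{-1}=\sum_{m\ge0}u_mz^m\qquad\text{has }|u_m|=O(\gamma^m).
\]
\end{lemma}
\begin{proof}
The entire function $\exp(-\sum_{j\le L}z^j/j)$ has no zeros and equals $1-z+O(z^{L+1})$. It is bounded by $eL$ on the unit circle, so its Taylor coefficients are bounded by $eL$ too. A long enough truncation of its series has no zeros in $|z|\le1/\gamma$. Now apply Cauchy's estimate to the reciprocal of that truncation.
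\end{proof}

\subsection{The construction}

Fix any $\gamma\in(0,1/2)$. Let $(s_0,\kappa)=(-\frac13,\frac23)$ if $c=3$, and $(s_0,\kappa)=(0,1)$ if $c=2$. For a small $\eps>0$, put $\bar s=(1-\eps)s+\eps s_0$ and define
\[
h_j(\sigma_1,\sigma_j)=\E_*\Bigl[\prod_{i=1}^j\bar s(\sigma_i)\Bigm|\sigma_1,\sigma_j\Bigr],\qquad
f_j=\Bigl(\frac{c(c-1)}{\eps\kappa}\Bigr)^2\frac{\alpha_jh_j}{(1-\eps)^{j-2}}\quad(L<j\le M).
\]
Replacing $s$ by $\bar s$ changes $Q$ by $O(\eps)$. By Lemma~\ref{lem:stable}, for all small $\eps$ there is $\lambda<1$ with $(1-\eps)^{-j}|h_j|=O((\lambda^7b^{-1/2})^j)$. Since $|\alpha_j|\le ej$, we can choose $L$ so large that
\begin{equation}\label{eq:f}
A\lambda^L\le\tfrac12\qquad\text{and}\qquad 5|f_j|\le(\lambda^3b^{-1/4})^{2(j-1)}\quad\text{for all }j>L .
\end{equation}
Lemma~\ref{lem:poly} then supplies $M$ and the $\alpha_j$. We generate new states $\sigma'$ as follows.

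\begin{enumerate}[label=(\roman*)]
\item Draw $\sigma\sim\mu$. Independently, make each nonexceptional constraint an \emph{anchor} with probability $\eps$. Give each anchor a uniformly random ordered pair of its edges, called \emph{front} and \emph{back}.

\item A \emph{chord} is a path whose constraints $a_1,\dots,a_j$, with $L<j\le M$, are all nonexceptional, and which meets two conditions. Its ends $a_1,a_j$ are anchors whose front edges lie on the path, and its other constraints are not anchors. By (S2), two anchors are joined by at most one chord. For each chord set
\[
\Omega[a_1,a_j]=\sin\Bigl(\frac\pi2\,f_j(\sigma_{a_1},\sigma_{a_j})\prod_{1<i<j}s(\sigma_{a_i})\Bigr),
\]
with states recorded relative to the chord extended by its two back edges. All other entries of $\Omega$ are zero. Reversal symmetry makes $\Omega$ symmetric.

\item Draw a centered Gaussian vector indexed by the anchors. Its covariance is $I+\Omega$ if $\|\Omega\|\le1$, and $I$ otherwise. Let $\zeta_a$ be the signs of its coordinates.

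\item Redraw the state of each anchor $a$. If $c=2$, use the state with $s=\zeta_a$. If $c=3$, mark the back edge with probability $1/3$; otherwise mark the front edge if $\zeta_a=-1$, and the third edge if $\zeta_a=+1$.

\item Redraw each exceptional constraint independently. If $c=2$, use a uniform state. If $c=3$, mark a uniformly chosen edge outside $X$. All remaining constraints keep their states.
\end{enumerate}

For a path through an anchor $a$, the conditional mean of $s(\sigma'_a)$ is $s_0+\kappa_a\zeta_a$ for a constant $\kappa_a$. If the path uses the front edge, then $\kappa_a=\kappa$ when it also uses the back edge, and $\kappa_a=0$ when it does not. When $\|\Omega\|\le1$, Sheppard's formula for Gaussian signs gives
\begin{equation}\label{eq:shep}
\E[\zeta_{a_1}\zeta_{a_j}\mid\sigma,\text{anchors}]=f_j(\sigma_{a_1},\sigma_{a_j})\prod_{1<i<j}s(\sigma_{a_i})\qquad\text{for every chord.}
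\end{equation}

\begin{lemma}\label{lem:psd}
For some constant $\delta_1>0$, we have $\Pr[\|\Omega\|>1]\le e^{-\delta_1n}$.
\end{lemma}
\begin{proof}
Fix the anchors. For a chord $P$ with $j$ constraints, let $W_P$ be indexed by the possible states of its two ends. Its entry is $\sin(\frac\pi2f_j)$ times the values that those states give to the first and last edges of $P$. Put $W_P=0$ for all other paths. By \eqref{eq:f}, these blocks satisfy the hypothesis of Theorem~\ref{thm:trace}, with path lengths between $L$ and $2M$. The matrix $\Omega$ is the principal submatrix of $W$ picked out by the actual states of the anchors. Corollary~\ref{cor:base} and Markov's inequality give $\Pr[\|W\|>1]\le n^24^{-q}$ for $q=\lfloor\delta n\rfloor$.
\end{proof}

\subsection{The new biases}

Let $y'$ denote the edge values given by $\sigma'$.

\begin{theorem}\label{thm:bias}
There is $\delta>0$ such that every nonempty even $S$ with $|S|\le\delta n$ satisfies
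\[
|\E[(y')^S]|\le(2\gamma)^{|S|/2}+2e^{-\delta_1n}.
\]
If $S$ contains an edge of $X$, the expectation is zero.
\end{theorem}
\begin{proof}
If $S$ contains an edge of $X$, the corresponding exceptional constraint contributes an independent uniform sign. So assume $S\subseteq H-X$. Take runs with $R\ge20M$, where $R$ will be chosen at the end.

\emph{Separating the runs.} The \emph{collars} of a run are the $M$ constraints of $S$ on either side of it. By Lemma~\ref{lem:runs}(b), all runs and collars are disjoint. Any path of length at most $2M$ that meets a tube or a collar lies in $B(z,R)$ for some clean $z$. If both of its ends are on $S$, it is therefore a subpath of $S$.

Condition on the anchor choices at all constraints outside the runs. For each run $\Gamma$ and each of its collars, look at the anchor in that collar nearest to $\Gamma$. If there is one, and its front edge points along $S$ toward $\Gamma$, extend $\Gamma$ up to and including it. Call the result $\Gamma^+$. Let $U$ be the set of constraints of $S$ that lie in no $\Gamma^+$. Chords contain no interior anchors and are shorter than runs, so:
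\begin{itemize}
\item no chord joins an anchor of $\Gamma^+$ to an anchor of $S$ outside $\Gamma^+$;
\item the chords between anchors of $\Gamma^+$ are disjoint intervals of $\Gamma^+$;
\item no path of length at most $2M$ between constraints of $U$ meets a tube.
\end{itemize}

Given $\sigma$ and all the anchors, and assuming $\|\Omega\|\le1$, the expectation of $(y')^S$ thus factors as $\psi\prod_\Gamma\Psi_\Gamma$. Here $\psi$ comes from $U$, and $\Psi_\Gamma$ comes from $\Gamma^+$. Each factor is a Gaussian expectation that uses only the corresponding principal submatrix of $I+\Omega$.

When $\|\Omega\|>1$, define the factors by the same Gaussian expectations, but set $\psi=0$ if its submatrix is not positive semidefinite. The submatrix for $\Gamma^+$ is always positive semidefinite, since its blocks have size at most $2$. All factors lie in $[-1,1]$, so by Lemma~\ref{lem:psd} this convention changes the overall expectation by at most $2e^{-\delta_1n}$. The factor $\psi$ depends neither on the states in the tubes nor on the anchor choices on the runs. Let $F_\Gamma$ be the average of $\Psi_\Gamma$ over the anchor choices on $\Gamma$. It remains to bound $\E_\mu[\psi\prod_\Gamma F_\Gamma]$.

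\emph{Expanding into tilings.} Number the constraints of $\Gamma$ from $1$ to $\ell$, and expand the factors $s_0+\kappa_a\zeta_a$ in $\Psi_\Gamma$. A product of $\zeta$'s has mean zero unless its anchors are paired up by chords. So $F_\Gamma$ is a sum over tilings of $\Gamma$ by single constraints and chords. A single constraint has weight $(1-\eps)s+\eps s_0=\bar s$. By \eqref{eq:shep}, a chord with $j$ constraints inside $\Gamma$ has weight
\[
\Bigl(\frac{\eps\kappa}{c(c-1)}\Bigr)^2(1-\eps)^{j-2}\,f_j\,\Bigl(\prod_{\text{interior}}s\Bigr)^2=\alpha_jh_j .
\]
Write $Z_{[i,i']}$ for the total weight of the tilings of the interval $[i,i']$. Allowing for chords that protrude into the collars, we get
\[
F_\Gamma=\sum_{0\le i,i'\le M}B_i\,Z_{[i+1,\,\ell-i']}\,B'_{i'} .
\]
Here $|B_i|,|B'_{i'}|\le1$. Apart from states outside the tubes, $B_i$ depends only on the first $i$ states of $\Gamma$, and $B'_{i'}$ only on the last $i'$.

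\emph{The cancellation.} Consider an interval of $m$ constraints in the ideal chain, and condition on the states outside it. For a fixed tiling, the Markov property and the definition of $h_j$ show that the expected weight is $\prod\alpha_j$ times the expectation of $\prod\bar s$ over the whole interval. The sum of $\prod\alpha_j$ over all tilings is $u_m$. Hence
\begin{equation}\label{eq:cancel}
\bigl|\E_*[Z\mid\text{states outside the interval}]\bigr|\le|u_m|\le K_1\gamma^m
\end{equation}
for a constant $K_1\ge1$.

Now let $I\subseteq[\ell]$. Split $F_\Gamma$ according to $i$, $i'$, and the other tiles that meet $I$. There are at most $(M+1)^{2|I|+2}$ choices. The chosen pieces cover at most $M(|I|+2)$ positions, and the product of their weights has absolute value at most $(eM)^{|I|}$. Condition on all the states they cover, which include $\sigma_I$. At most $|I|+1$ gaps remain. These are conditionally independent, and \eqref{eq:cancel} applies to each. Therefore
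\[
|\E_*[F_\Gamma\mid\sigma_I]|\le(M+1)^{2|I|+2}(eM)^{|I|}K_1^{|I|+1}\gamma^{\ell-M(|I|+2)} .
\]
So $F_\Gamma$ is $(K,\gamma)$-damped for a constant $K$ that does not depend on $R$. Choose $R$ by Lemma~\ref{lem:tube}, with $\theta'=2\gamma$.
\end{proof}

\subsection{From small bias to no bias}

\begin{lemma}\label{lem:exact}
Let $\nu$ be a distribution on signings with $\sum_{0<|S|\le2k}|\E_\nu[\xi^S]|\le1/3$. Then some $k$-wise uniform distribution has the same support as $\nu$.
\end{lemma}
\begin{proof}
Let $G[S,T]=\E_\nu[\xi^S\xi^T]$ for $|S|,|T|\le k$. The matrix $G-I$ has norm at most $1/3$ as an operator on $\ell_1$. So $r=G^{-1}\mathbf 1_\emptyset$ satisfies $\|r-\mathbf 1_\emptyset\|_1\le1/2$. The function $\phi=\sum_Tr_T\xi^T$ then takes values in $[1/2,3/2]$. For $|S|\le k$, the expectation $\E_\nu[\phi\,\xi^S]$ is $1$ if $S=\emptyset$ and $0$ otherwise. Thus $\phi\nu$ is the required distribution.
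\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and the first part of Theorem~\ref{thm:xor}]
Choose $\gamma$ with $d\sqrt{2\gamma}\le e^{-8C}$. Let $\nu$ be the law of the planted signing obtained from $\sigma'$. If $c=3$, it is supported on satisfiable instances by Fact~\ref{fact:plant}.

If $c=2$, choose $p<1/2$ with $\omega<1-p<\omega_d$, and take $\eps<(1-p-\omega)/5$. By Lemma~\ref{lem:decay} there is a constant $r$ with the following property. If $B(a,r+1)$ is a tree, then $a$ is marked in $\sigma$ with probability at most $p+\eps$, given any states outside $B(a,r)$. This applies to all but $o(n)$ constraints. Split them into $O(1)$ classes, each with mutual distances greater than $2r+2$. Within a class, the states are independent given those outside the balls. By Hoeffding's inequality, except with exponentially small probability, at most a $p+2\eps$ fraction of the constraints are marked in $\sigma$ and at most a $2\eps$ fraction are anchors. Condition $\nu$ on this event. It is then supported on instances of optimum at least $\omega$, and each bias changes by an exponentially small amount.

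In both cases, Fact~\ref{fact:plant} and Theorem~\ref{thm:bias} give a constant $\delta_2>0$ such that, for $2k\le\delta n$,
\[
\sum_{0<|S|\le2k}|\E_\nu[\xi^S]|\le\sum_{\substack{\emptyset\ne S\subseteq H-X\\S\text{ even}}}(2\gamma)^{|S|/2}+e^{-\delta_2n}\sum_{i\le2k}\binom{|E(H)|}{i}.
\]
An even subgraph of $H-X$ is an edge-disjoint union of cycles longer than $g$, and $H$ has at most $nd^\ell$ cycles of length $\ell$. So the first sum is at most $\exp\bigl(\sum_{\ell>g}ne^{-8C\ell}\bigr)-1=O(1/n)$. The second term is $o(1)$ when $k$ is a small enough constant times $n$. Now apply Lemma~\ref{lem:exact}.
\end{proof}

\section{Certificates above the threshold}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:converse} and the second part of Theorem~\ref{thm:xor}]
Let $N_j$ be the matrix, indexed by variables, that sums the signs of the non-backtracking walks of length $2j$. Put $Y=(c-2)I-N_1$. Extending a walk by one constraint gives
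\[
N_2=-YN_1-(b+c-1)I,\qquad N_{j+1}=-YN_j-bN_{j-1}\quad(j\ge2).
\]
Suppose $(-1)^jN_j$ acts as the scalar $q_j$ on an eigenvector of $Y$ with eigenvalue $t\ge2\sqrt b$. Then $q_1=t-c+2\ge(b+c-1)/\sqrt b\ge1$, and induction gives $q_{j+1}/q_j\ge t-\sqrt b$.

Let $x$ satisfy all constraints (for $c=3$), or at least an $\omega$ fraction of them (for $c=2$). Then $x^\top Yx/\|x\|^2$ is $1+2d/3$, or at least $d(2\omega-1)$, respectively. Under our hypotheses this exceeds $2\sqrt b$ by a constant. Since $\|Y\|=O(1)$, a constant fraction of $\|x\|^2$ lies on eigenvalues at least $2\sqrt b+\eta$, for some constant $\eta>0$. So $\|N_jx\|\ge\eta'(\sqrt b+\eta)^{j}\|x\|$, with $\eta'>0$ independent of $j$.

Let $W$ be $(\lambda^3b^{-1/4})^{2j}N_j$ with the walks through $X$ omitted. The omission changes only $o(n)$ coordinates of $N_jx$, each by $O(1)$. Choose $\lambda$ close to $1$, and then $j$ large. This makes $\|W\|\ge1$ on all the instances in question, and $A\lambda^{2j}\le1/2$. For uniform $\xi$, Theorem~\ref{thm:trace} gives $\E\tr W^{2q}\le n^24^{-q}$. The required polynomial is $\tr W^{2q}$ with $q=\lceil3\log n\rceil$.
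\end{proof}

\begin{proof}[Proof of the last claim of Corollary~\ref{cor:main}]
By the same bound, $\|W\|\le3/4$ whp. Each row of $W$ has $O(1)$ nonzero entries, and each entry depends on $O(1)$ signs. So for some constant $K$, the matrix $W/K$ has a block-encoding that uses $O(1)$ queries. By~\cite{GSLW19}, if $\phi$ is a real polynomial of degree $k$ bounded by $1/2$ on $[-K,K]$, then $\phi(W)$ has a block-encoding that uses $O(k)$ queries. With $k=O(\log n)$ we can arrange that $|\phi|\le1/n$ on $[-3/4,3/4]$ and $\phi\ge1/3$ outside $(-1,1)$. Apply the block-encoding to half of a maximally entangled state. It succeeds with probability at least $1/(9n)$ if $\|W\|\ge1$, and at most $1/n^2$ if $\|W\|\le3/4$. Amplitude estimation~\cite{BHMT02} separates these cases with $O(\sqrt n)$ applications.
\end{proof}

\section{Conclusions}

For $8\le d\le12$, random regular NAE-3SAT is unsatisfiable, yet its negation patterns agree with those of a satisfiable ensemble in every moment up to linear order. Several questions remain.
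\begin{itemize}
\item Does Theorem~\ref{thm:main} hold at $d=13$? Remark~\ref{rem:13} shows that rounding $13/3$ costs slightly too much in our Gibbs measure. One could try to correlate the roundings at neighboring variables.
\item Is there an analogue in the Erd\H os--R\'enyi model? Regions of unusually high degree obstruct our proof of Lemma~\ref{lem:psd}.
\item Can polynomial-time hardness anywhere in the gap be derived from a standard assumption, such as the hardness of refuting random 3SAT?
\end{itemize}

\appendix

\section{The trace method for walks of linear length}\label{app:trace}

Here we prove Theorem~\ref{thm:trace}. Write $\beta=b^{1/4}$. Every subgraph below has at most $2qM\le2\delta Mn$ edges and at most that many vertices. By choosing $\delta$ small, we may apply both the hypothesis on $y$ and (S1) with $\eta=1/(30M)$.

\subsection{Grouping walks by their support}

Expand $\tr W^{2q}$ as a sum over closed walks made of $2q$ paths. For one such walk, let $m_e$ be the multiplicity of edge $e$, let $m=\sum_em_e$, and let $F$ be the support. The set $O$ of edges with odd multiplicity is an even subgraph of $H-X$. So the walk contributes at most $3(\lambda^3/\beta)^m\beta^{-|O|}$ to the expectation.

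The graph $F$ is connected and has at most $2q$ leaves. By (S1), its edges outnumber its vertices by at most $q$. Hence $\sum(\deg_Fz-2)\le4q$, where the sum is over vertices of degree at least $3$. Call an edge \emph{plain} if both of its ends have $F$-degree at most $2$. Then $F$ has at most $6q$ vertices of degree other than $2$, and at most $12q$ edges that are not plain.

Give each plain edge weight $t_e=1$, and each other edge weight $t_e=1/\beta$. We have $m_e+\mathbf 1[e\in O]\ge2$ for every $e\in F$, so
\[
\beta^{-m-|O|}\le\beta^{24q}\,\beta^{-2|F|}\prod_{e\in F}t_e^{m_e}.
\]
Also $\lambda^{3m}\le\lambda^{2qL}\lambda^{|F|}\lambda^m$. Let $V_F$ be the symmetric nonnegative matrix whose $(z,z')$ entry is $\sum_P\prod_{e\in P}\lambda t_e$, summed over the paths of length at most $M$ from $z$ to $z'$ in $F$. Summing over walks gives
\begin{equation}\label{eq:trace}
\E\tr W^{2q}\le3\lambda^{2qL}\beta^{24q}\sum_F(\lambda\beta^{-2})^{|F|}\cdot n\|V_F\|^{2q}.
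\end{equation}

\subsection{Bounding the walks on a single support}

The first lemma uses the path-removal argument familiar from~\cite{GGH01}.

\begin{lemma}\label{lem:forests}
There are two forests in $F$ such that every path in $F$ of length at most $M$ lies in one of them.
\end{lemma}
\begin{proof}
Every subgraph $F'\subseteq F$ of minimum degree at least $2$ contains a path of length $5M$ whose vertices all have degree $2$ in $F'$. If some component is a cycle, this follows from (S2). Otherwise the vertices of degree at least $3$ cut $F'$ into at most $3(|F'|-|V(F')|)\le|F'|/(10M)$ pieces, and one piece has length at least $10M$.

We find edge sets $Y_1,Y_2$ such that each $F-Y_i$ is a forest and no path of length at most $M$ meets both sets. Delete either a pendant edge or a path as above, and apply induction to what remains. A restored pendant edge goes in neither set. For a restored path, put its $(M+1)$st edge in $Y_1$ and its $(4M)$th edge in $Y_2$. A path of length at most $M$ through either new edge stays inside the restored path and misses the other new edge. The restored path is also too long to create a short connection between old edges.
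\end{proof}

\begin{lemma}\label{lem:norm}
$\|V_F\|\le2d/(1-\lambda)^2$.
\end{lemma}
\begin{proof}
We use Haagerup's decomposition~\cite{Haa79}. Root each tree of one of the two forests. Let $U_i[z,z']=\prod t_e$, taken along the path from $z$ to $z'$, if $z'$ is the $i$th ancestor of $z$; let it be $0$ otherwise. Then $U_i^\top U_i$ is diagonal. Its entries are the sums of $\prod t_e^2$ over the descending paths of length $i$ from a given vertex.

Put $k_z=\max(1,\deg_Fz-1)$. Every edge $e=zz'$ has $t_e^2\le(k_zk_{z'})^{-1/2}$, because $k_zk_{z'}$ equals $1$ for plain edges and is always at most $b$. So along a descending path, $\prod t_e^2$ is at most the product of $1/k_z$ over the interior vertices. An interior vertex $z$ has at most $k_z$ children, and the top vertex has at most $d$. Therefore $\|U_i\|^2\le d$.

A path of length $j$ in the forest climbs $i$ steps and then descends $j-i$ steps. So the weighted matrix of these paths is entrywise at most $\sum_{i=0}^jU_iU_{j-i}^\top$, which has norm at most $(j+1)d$. By Lemma~\ref{lem:forests}, $\|V_F\|\le2d\sum_{j\ge0}(j+1)\lambda^j$.
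\end{proof}

\subsection{Counting supports}

\begin{lemma}\label{lem:count}
Summing over the connected subgraphs $F$ of $H$ with at most $6q$ vertices of degree other than $2$, we have $\sum_F(\lambda\beta^{-2})^{|F|}\le n\bigl(2^d/(1-\lambda)\bigr)^{6q+1}$.
\end{lemma}
\begin{proof}
Fix a root and grow a random subgraph in breadth-first order. The root selects a uniformly random set of its edges. Every other vertex reached does the same with probability $1-\lambda$. With probability $\lambda$, it instead selects its arrival edge and one other uniformly random edge. A given $F$ containing the root is produced with probability at least
\[
\Bigl(\frac{1-\lambda}{2^d}\Bigr)^{6q+1}\prod_{z:\ \deg_Fz=2}\frac{\lambda}{\deg_Hz-1}\ \ge\ \Bigl(\frac{1-\lambda}{2^d}\Bigr)^{6q+1}(\lambda\beta^{-2})^{|F|}.
\]
The inequality holds because at most $|F|$ vertices have degree $2$, and $\prod_z(\deg_Hz-1)^{\deg_F(z)/2}=b^{|F|/2}$. These probabilities sum to at most $1$, and there are $n$ choices of root.
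\end{proof}

\subsection{Completing the proof}

Substituting Lemmas~\ref{lem:norm} and~\ref{lem:count} into \eqref{eq:trace} gives
\[
\E\tr W^{2q}\le3n^2\lambda^{2qL}\beta^{24q}\Bigl(\frac{2^d}{1-\lambda}\Bigr)^{6q+1}\Bigl(\frac{2d}{(1-\lambda)^2}\Bigr)^{2q}\le n^2(A\lambda^L)^{2q},
\]
where $A$ depends only on $\lambda$ and $d$. This proves Theorem~\ref{thm:trace}. \qed

\end{document}
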